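\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cn}{\mathcal{N}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{Simple graded pre-Lie algebras of growth one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Chapoton raised the problem of classifying the simple graded pre-Lie products on $\bigoplus_{i\in\Z}\C e_i$. The answer is known when the structure constants factorise, and when the commutator is the Witt bracket. We treat the problem without these assumptions.

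The products with no non-trivial graded left ideal are completely classified. In a suitable basis they read $e_i\star e_j=(1+g(i)j)e_{i+j}$, where either $g$ is supported by at most one integer, or $g$ is supported by a subgroup of $\Z$ on which $1/g$ is affine.

The other simple products admit no comparable list. Their positive part is arbitrary, and their isomorphism problem contains the isomorphism problem of countable graphs.\\

MATHEMATICS SUBJECT CLASSIFICATION. Primary 17D25. Secondary 17B68, 17B70.

\tableofcontents

\section*{Introduction}

Pre-Lie algebras, also called left-symmetric algebras, appear in affine geometry, in deformation theory and in the combinatorics of rooted trees \cite{Burde2,CL}. The commutator of a pre-Lie product $\star$ is a Lie bracket. Simple $\Z$-graded Lie algebras were classified by Mathieu, first in growth at most one \cite{Mathieu1} and then in finite growth \cite{Mathieu2}. Chapoton \cite{Chapoton} proposed the same problem for pre-Lie algebras, beginning with the products
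$$e_i\star e_j=f(i,j)e_{i+j}$$
on $\bigoplus_{i\in \Z}\C e_i$. We call these algebras {\it of growth one}.

Chapoton solved the case where $f(i,j)$ is a function of $i$ times a function of $j$, and noted that the general case is unknown. He obtained $f(i,j)=1+aj$ and $f(i,j)=j/(1+bi)$, which also occur in \cite{Kupershmidt}. Kong, Chen and Bai \cite{KCB} then solved the case where the Lie algebra is the Witt algebra, and left the general case open; see \cite{Xu} for Witt algebras of higher rank. In the lists of \cite{Chapoton,KCB}, the Lie algebra is always abelian or of Witt type.\\

Here nothing is assumed on the shape of $f$ or on the Lie algebra. We say that an algebra is {\it irreducible} if it has no non-trivial graded left ideal. An irreducible algebra is simple, and the answer to the problem depends on whether this stronger property holds.

Our main result, theorem \ref{main}, is the list of all irreducible algebras of growth one. Each of them can be identified with $\C[t,t^{-1}]$ in such a way that
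$$t^i\star u=t^i\left(u+g(i)\,t\frac{du}{dt}\right),$$
and there are two possibilities for $g$.
\begin{itemize}
\item The function $g$ is supported by at most one integer. For example:
$$e_i\star e_j=\left\{\begin{array}{ll}(1+j)e_{i+j}&\mbox{if }i=1,\\ e_{i+j}&\mbox{otherwise.}\end{array}\right.$$
The Lie algebra is solvable.
\item The function $g$ equals $1/(\alpha+\beta i)$ on a subgroup $N\Z$ and vanishes elsewhere. For example:
$$e_i\star e_j=\left\{\begin{array}{ll}(1+j)e_{i+j}&\mbox{if $i$ is even},\\ e_{i+j}&\mbox{if $i$ is odd.}\end{array}\right.$$
The Lie algebra is a semi-direct product of the Witt algebra and an abelian ideal.
\end{itemize}
Only the cases $g=0$ and $N=1$ occur in \cite{Chapoton,KCB}. We also prove that the list of \cite{KCB} contains every algebra of growth one whose Lie algebra is graded simple (corollary \ref{liesimple}).

Simple algebras which are not irreducible behave quite differently. By theorem \ref{wild}, every pre-Lie algebra with one basis vector in each positive degree is the positive part of one of them. Moreover, every countable graph can be encoded in the isomorphism class of one of them. So Mathieu's theorem has no analogue for all simple pre-Lie algebras, already in growth one.\\

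The difficulty in theorem \ref{main} is that the Lie algebra is unknown and that $f$ may vanish often. We record the non-zero values of $f$ in an oriented graph on $\Z$. In a shortest closed path of this graph, the pre-Lie relation allows one to permute the steps. This produces paths $0\to s\to 0$, and the elements $e_s,e_{-s}$ then generate an abelian Lie algebra, a Heisenberg algebra or $\mathfrak{sl}_2$.
\begin{itemize}
\item If $\mathfrak{sl}_2$ never occurs, we show that the product has the expected form on $s\Z$, and then on the subgroup generated by all these integers $s$. If this subgroup were not $\Z$, a highest weight computation would give two independent vectors of the same degree.
\item If $\mathfrak{sl}_2$ occurs, we show that the Lie algebra is the Witt algebra or has a non-zero abelian ideal, using theorems of Mathieu and of Kreknin.
\end{itemize}

Section 1 collects the definitions and the three classical theorems we rely on. Section 2 describes the list and states the main theorem. The graph is introduced in section 3, and the subalgebras attached to subgroups of $\Z$ are studied in section 4. The main theorem is proved in section 5. Section 6, which does not depend on sections 2 to 5, deals with reducible simple algebras.\\

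{\bf Notations.} The base field is $\C$, and $\N=\{0,1,2,\ldots\}$. For $\phi:\Z\to\C$ and $a\in\Z$, we write $\Delta_a\phi(k)=\phi(k+a)-\phi(k)$.

\section{Preliminaries}

\subsection{Graded pre-Lie algebras}

A {\it pre-Lie algebra} is a vector space $A$ with a bilinear product $\star$ such that, writing $[a,b]=a\star b-b\star a$:
\begin{equation}\label{prelie}
[a,b]\star c=a\star(b\star c)-b\star(a\star c).
\end{equation}
The opposite convention is used in \cite{Chapoton}. We denote by $\g$ the Lie algebra $(A,[-,-])$. By (\ref{prelie}), left multiplication makes $A$ a $\g$-module, whose submodules are the left ideals. Juxtaposition always denotes this action, or a composition of operators: $xyv=x\star(y\star v)$.

\begin{defi}\textnormal{Let $A=\bigoplus_{i\in\Z}A_i$ be a graded pre-Lie algebra.
\begin{enumerate}
\item $A$ is {\it of growth one} if $\dim A_i=1$ for all $i\in\Z$. Then $e_i$ denotes a basis vector of $A_i$.
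\item $A$ is {\it simple} if its product is non-zero and its only graded two-sided ideals are $0$ and $A$. It is {\it irreducible} if its only graded left ideals are $0$ and $A$.
\item For $s\neq 0$, we denote by $A^{[s]}$ the subalgebra $\bigoplus_n A_{ns}$, graded by $n$, and by $\g^{[s]}$ its Lie algebra.
\end{enumerate}}\end{defi}

{\bf Remark.} Let $A$ be of growth one. An injective homogeneous operator of $A$ is bijective. If $T$ is a bijective operator of degree $1$, any operator of degree $n$ commuting with $T$ is a multiple of $T^n$. Both facts will be used without comment.

\begin{lemma}\label{torsion}
Let $A$ be irreducible of growth one and let $x\in\g$ be homogeneous. Assume that for all homogeneous $z\in\g$, the operator $x[x,z]$ is a multiple of $[x,z]x$. Then $x$ acts bijectively or locally nilpotently on $A$.
\end{lemma}

\begin{proof} By hypothesis, $x^nz\in zx^n+\C[x,z]x^{n-1}$. So the vectors killed by a power of $x$ form a graded left ideal. \end{proof}

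\subsection{Graded Lie algebras}

The Witt algebra $W$ has a basis $(L_n)_{n\in\Z}$ with $[L_m,L_n]=(n-m)L_{m+n}$. The $L_n$ with $n\geq -1$ span a subalgebra $W_1$.

\begin{theo}\label{known}
\begin{enumerate}
\item \textnormal{(Mathieu \cite{Mathieu1,Mathieu2}).} Let $\mathfrak{s}$ be a non-abelian $\Z$-graded Lie algebra with no non-trivial graded ideal, such that $\dim\mathfrak{s}_n\leq 1$ for all $n$. Then $\mathfrak{s}$ is finite-dimensional, or is a (possibly twisted) loop algebra of a finite-dimensional simple Lie algebra, or is $W$ or $W_1$ with $\deg L_n=nN$ for an integer $N\neq 0$.
\item \textnormal{(Kaplansky and Santharoubane \cite{KS}).} Let $V$ be an irreducible graded $W$-module such that, for all $k\in\Z$, $\dim V_k=1$ and $L_0$ acts on $V_k$ by $\alpha+k$. Then there exist $\beta\in\C$ and a homogeneous basis such that $L_iv_k=(\alpha+k+\beta i)v_{i+k}$.
\item \textnormal{(Kreknin \cite{Kreknin}).} Let $m\geq 1$. A Lie algebra of any dimension, graded by $\Z/m\Z$, whose component of degree $0$ vanishes, is solvable.
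\end{enumerate}
\end{theo}

{\bf Remark.} A loop algebra is a Lie algebra over a ring of Laurent polynomials, free of finite rank. So in the first two cases of theorem \ref{known}-1, an inner derivation has finitely many eigenvalues.

\begin{lemma}\label{lie}
Let $V$ be a graded module, with finite-dimensional components, over a graded Lie algebra $\mathfrak{b}$. Let $t$ be a bijective operator of non-zero degree commuting with $\mathfrak{b}$. Then $V/(t-1)V$ is a finite-dimensional $\mathfrak{b}$-module, in which each $V_k$ embeds. If $\mathfrak{b}$ is solvable, then $[\mathfrak{b},\mathfrak{b}]^nV=0$ for some $n$.
\end{lemma}

\begin{proof} The quotient is spanned by $|\deg t|$ consecutive components. If $v\neq0$, then $(t-1)v$ is not homogeneous, so each $V_k$ embeds. The last assertion is Lie's theorem applied to the quotient. \end{proof}

\section{Standard algebras}

\subsection{Definition}

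For any function $g:\Z\to\C$, let $A(g)$ be the space $\bigoplus_{i\in\Z}\C e_i$ with the product:
$$e_i\star e_j=(1+g(i)j)e_{i+j}.$$

\begin{prop}\label{admissible}
$A(g)$ is a pre-Lie algebra if, and only if, $g$ is of one of the following types:
\begin{enumerate}
\item (Type I). $g(i)\neq 0$ for at most one integer $i$.
\item (Type II). There exist $N\geq 1$ and $\alpha,\beta\in\C$, with $\alpha+\beta i\neq 0$ for all $i\in N\Z$, such that $g(i)=1/(\alpha+\beta i)$ if $i\in N\Z$ and $g(i)=0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof} We have:
\begin{equation}\label{bracket}
[e_i,e_j]=(jg(i)-ig(j))e_{i+j}.
\end{equation}
Hence (\ref{prelie}) holds for $(e_i,e_j,e_k)$, for all $k$, exactly when:
\begin{equation}\label{geq}
(jg(i)-ig(j))g(i+j)=(j-i)g(i)g(j).
\end{equation}

$\Longleftarrow$. Both sides of (\ref{geq}) vanish, except in type II with $i,j\in N\Z$. In that case, putting $\gamma=1/g$, the relation becomes:
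\begin{equation}\label{gamma}
j\gamma(j)-i\gamma(i)=(j-i)\gamma(i+j),
\end{equation}
which holds for affine functions.

$\Longrightarrow$. Assume that the support $S$ of $g$ has at least two elements. If $i\in S$, $j\notin S$ and $j\neq 0$, then $i+j\notin S$ by (\ref{geq}). So the difference of two distinct elements of $S$ lies in $S$. In particular $S$ contains a pair $\pm j\neq 0$, and (\ref{geq}) for $(-j,j)$ gives $0\in S$. Thus $S$ is a subgroup $N\Z$, on which $\gamma$ satisfies the linear relation (\ref{gamma}). After subtracting an affine function, we can assume $\gamma(0)=\gamma(N)=0$. Then $(i,j)=(-N,N)$ gives $\gamma(-N)=0$. By induction, $i=-N$ gives $\gamma(j)=0$ for $j\geq 2N$, and $i=N$ gives $\gamma(j)=0$ for $j\leq -2N$. \end{proof}

\begin{defi}\textnormal{A graded pre-Lie algebra is {\it standard}, of type I or II, if it is isomorphic as a graded algebra to $A(g)$, with $g$ of this type.}\end{defi}

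{\bf Remarks.} \begin{enumerate}
\item In type I, all the $e_i$'s but at most one commute with each other and act bijectively.
\item In type II, the elements $L_n=\frac{1}{N}\gamma(nN)e_{nN}$ span a Witt algebra. For $N=1$, we recover the algebras $V_{\alpha,\beta/\alpha}$ of \cite{KCB}.
\end{enumerate}

\subsection{Left ideals and isomorphisms}

\begin{prop}\label{iso}
Let $g$ and $g'$ be of type I or II.
\begin{enumerate}
\item $A(g)$ is irreducible if, and only if, $g$ is not a constant $1/n$, with $n\in\Z-\{0\}$.
\item Assume $g\neq g'$. The graded algebras $A(g)$ and $A(g')$ are isomorphic if, and only if, up to the order, $g(i)=1/\alpha$ and $g'(i)=1/(\alpha+i)$ for all $i$, with $\alpha\notin\Z$.
\end{enumerate}
\end{prop}

\begin{proof} 1. If the support of $g$ is not $\Z$, its complement generates $\Z$ as a semigroup. The corresponding $e_i$'s act bijectively, so $A(g)$ is irreducible.

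If the support is $\Z$, then $e_{k'-k}\star e_k=0$ if, and only if, $\alpha+(1-\beta)k+\beta k'=0$. When $\beta=0$ and $\alpha\in\Z$, the line $\C e_{-\alpha}$ is a left ideal. The case $\beta=1$, $\alpha\in\Z$ is not allowed. In the other cases, the equation has at most one solution $k'$ for each $k$, and at most one solution $k$ for each $k'$. So any $e_k$ is sent to a non-zero multiple of any $e_{k'}$ by two left multiplications.

2. Let $e_i\mapsto\lambda_ie_i$ be an isomorphism and put $\rho_i(X)=\lambda_i(1+g'(i)X)/(1+g(i)X)$. Then $\rho_i(j)=\lambda_{i+j}/\lambda_j$ for almost all $j$, so $\rho_0=1$ and $\rho_{i+1}(X)=\rho_i(X)\rho_1(X+i)$. As $g\neq g'$, the fraction $\rho_1$ is not constant. As $\rho_2$ has degree at most one, there is a cancellation in $\rho_1(X)\rho_1(X+1)$. Exchanging $g$ and $g'$ if necessary, $\rho_1=\kappa(X+\alpha+1)/(X+\alpha)$. So $\rho_i=\kappa^i(X+\alpha+i)/(X+\alpha)$. This gives the announced values for $i\neq0$, and then for $i=0$ by proposition \ref{admissible}. Conversely, for these functions, $\lambda_j=(\alpha+j)/\alpha$ defines an isomorphism. \end{proof}

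\subsection{Main theorem}

\begin{theo}\label{main}
A graded pre-Lie algebra of growth one is irreducible if, and only if, it is isomorphic as a graded algebra to $A(g)$, where $g$ is of type I or II and is not a constant $1/n$, $n\in\Z-\{0\}$.
\end{theo}

By proposition \ref{iso}, it remains to show that an irreducible algebra of growth one is standard.

\section{Graph associated to an algebra of growth one}

\subsection{Weights}

\begin{lemma}\label{idem}
Let $A$ be of growth one and put $e_0\star e_0=\epsilon e_0$. For all $i$, $e_i\star e_0$ is equal to $0$ or to $\epsilon e_i$. If $A$ is irreducible, then $\epsilon\neq 0$ and $\g$ acts faithfully on $A$.
\end{lemma}

\begin{proof} Put $e_0\star e_i=le_i$ and $e_i\star e_0=re_i$. Relation (\ref{prelie}) for $(e_0,e_i,e_0)$ gives $r(r-\epsilon)=0$. If $\epsilon=0$, then $\C e_0$ is a left ideal. Finally, the kernel of the action is a graded ideal of $\g$, and $a\star z=[a,z]$ for $z$ in this kernel. So it is a left ideal, which does not contain $e_0$ when $\epsilon\neq0$. \end{proof}

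Until the end of section 4, $A$ is of growth one and $A_0$ is spanned by an idempotent $e=e_0$. These hypotheses pass to the subalgebras $A^{[s]}$. Irreducibility does not, and is assumed only where stated. We put:
$$e\star e_i=l(i)e_i,\qquad e_i\star e=r(i)e_i,\qquad [e,e_i]=w(i)e_i.$$
So $r(i)\in\{0,1\}$ and $w=l-r$. By (\ref{prelie}) and the Jacobi identity:
\begin{equation}\label{weights}
\begin{array}{rcl}
e_i\star e_k\neq 0&\Longrightarrow& l(i+k)=l(k)+w(i),\\[0mm]
[e_i,e_k]\neq 0&\Longrightarrow& w(i+k)=w(k)+w(i).
\end{array}
\end{equation}
In $A(g)$, we have $r=1$ and $w(k)=g(0)k$.\\

Let $P$ be the span of the $e_i$'s with $r(i)=1$, and $Q$ the span of the others. We extend the $\g$-module $A$ to a $\g$-module $\widetilde{A}=A\oplus\C u$ by:
$$zu=z-z\star e.$$

\begin{lemma}\label{PQ}
$P$ and $Q$ are Lie subalgebras of $\g$, and $P\star Q\subseteq Q$.
\end{lemma}

\begin{proof} $P$ is the annihilator of $u$ and $Q$ is the annihilator of $e$. If $a\in P$ and $z\in Q$, then $a\star z=azu=[a,z]u\in\g u=Q$. \end{proof}

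For the Witt algebra, this decomposition appears in the proof of lemma 3.1 of \cite{KCB}.\\

{\bf Notations.} Let $\mathfrak{z}$ be the span of the $e_i$'s with $w(i)=0$, and $\g'$ the span of the others. As $[\mathfrak{z},\g']\subseteq\g'$, the space $I=\g'+[\g',\g']$ is a graded ideal of $\g$. We denote by $R$ the largest graded ideal of $\g$ which does not contain $e$.

\subsection{Paths and returning integers}

\begin{defi}\textnormal{\begin{enumerate}
\item The {\it graph} of $A$ has $\Z$ as its set of vertices. It has an edge $k\to k+i$, of {\it step} $i$, whenever $e_i\star e_k\neq 0$.
\item An integer $s\neq 0$ is {\it returning} if $0\to s\to 0$ or $0\to -s\to 0$ is a path.
\item A returning integer $s$ is {\it flat} if $[e_s,e_{-s}]=0$. Otherwise, it is {\it Heisenberg} if $w(s)=0$, and {\it real} if $w(s)\neq 0$.
\end{enumerate}}\end{defi}

{\bf Remarks.} \begin{enumerate}
\item $A$ is irreducible if, and only if, there is a path from any vertex to any other.
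\item If $[e_s,e_{-s}]\neq 0$, then $s$ is returning, as $e\star e\neq 0$. Moreover $w(-s)=-w(s)$, and $e_s,e,e_{-s}$ span a Heisenberg algebra or, when $s$ is real, a copy of $\mathfrak{sl}_2$.
\item By (\ref{bracket}), a standard algebra has a real integer exactly when it is of type II.
\end{enumerate}

\begin{lemma}\label{exchange}
Let $j$ and $i$ be two consecutive steps of a path. Then exchanging them gives a path, or $[e_i,e_j]\neq0$ and contracting them into a single step $i+j$ gives a path.
\end{lemma}

\begin{proof} If $e_ie_je_k\neq 0$, then $e_je_ie_k\neq 0$ or $[e_i,e_j]e_k\neq 0$. \end{proof}

A square-or-diagonal rule of this kind is used in \cite[lemma 36]{Foissy} for the graph of a system of Dyson-Schwinger equations.

\begin{lemma}\label{ideal}
Let $A$ be irreducible and let $J\subseteq R$ be a non-zero graded ideal of $\g$. Then $e_s\in J$ for some flat integer $s$.
\end{lemma}

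\begin{proof} The action is faithful, so there is a closed path at $0$ having a step $s$ with $e_s\in J$. Take a shortest path with this property. As $J$ is an ideal, a contraction as in lemma \ref{exchange} would give a shorter one. So the steps can be permuted at will. Putting $s$ first gives $e_s\star e\neq 0$, and putting it last gives $e_s\star e_{-s}\neq 0$. As $[e_s,e_{-s}]\in J_0=0$, the integer $s$ is flat. \end{proof}

\subsection{Heisenberg and real integers}

Fix $s\neq0$ and non-zero elements $x\in A_s$, $y\in A_{-s}$. We put $[x,y]=ce$ and:
$$yxe_k=p(k)e_k,\qquad [y,[x,e_k]]=q(k)e_k.$$
Then $xye_k=p(k-s)e_k$, and similarly for $q$. Hence:
\begin{equation}\label{pq}
p(k-s)-p(k)=c\,l(k),\qquad q(k-s)-q(k)=c\,w(k).
\end{equation}
Join $k$ to $k+s$ whenever $p(k)\neq 0$. The resulting connected components are called {\it $s$-strings}.

\begin{lemma}\label{heis}
Let $s$ be a Heisenberg integer.
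\begin{enumerate}
\item The function $l$ is constant on each $s$-string, and vanishes on the finite ones.
\item If $w(k)\neq 0$, then $w$ is constant on $k+s\N$ or on $k-s\N$. So $w$ takes finitely many values.
\end{enumerate}
\end{lemma}

\begin{proof} As $w(s)=0$, $l$ is constant on strings by (\ref{weights}). The sum of the first relation (\ref{pq}) over a finite string has left side $0$, and $c\neq0$. The second point is obtained in the same way from $q$. \end{proof}

The next lemma replaces the trace argument which shows that a finite-dimensional perfect Lie algebra is not pre-Lie \cite{Helmstetter}.

\begin{lemma}\label{real}
If $A$ has a real integer, then $w$ takes infinitely many values. In particular, $A$ then has no Heisenberg integer.
\end{lemma}

\begin{proof} Let $s$ be real and let $\mathfrak{s}\approx\mathfrak{sl}_2$ be the span of $e_s,e,e_{-s}$. Assume that $w$ takes finitely many values. Then so does $l$, and $e_{\pm s}$ act nilpotently on $\g$ and on $\widetilde{A}$. As $e$ acts diagonally, both are sums of finite-dimensional $\mathfrak{s}$-modules.

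As $s$ is returning, one of $e_{\pm s}$ belongs to $P$. So $u$ is killed by $e$ and by one of $e_{\pm s}$, hence by $\mathfrak{s}$. This means that $\mathfrak{s}\subseteq P$. By lemma \ref{PQ}, $\mathfrak{s}$ acts on $P$ by the bracket and on $A/Q$ by left multiplication. The sets of eigenvalues of $e$ on these modules are $X=\{w(i)\mid r(i)=1\}$ and $X+1$. Both are finite, non-empty and symmetric with respect to $0$, so both have sum $0$. This is impossible. \end{proof}

\section{Standard subalgebras}

\subsection{A criterion}

Given a bijective operator $T$ of degree $1$ on $A$, we put $v_k=T^ke$ and $e_nv_k=\phi_n(k)v_{n+k}$. If $e_a$ acts as a non-zero multiple of $T^a$, the action of $[e_a,e_n]$ shows that:
\begin{equation}\label{delta}
\Delta_a\phi_n\in\C\phi_{n+a}.
\end{equation}

\begin{lemma}\label{criterion}
The algebra $A$ is standard in each of the following cases:
\begin{enumerate}
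\item $Q=0$ and all the functions $\phi_n$ are affine.
\item There are coprime integers $s,j\geq 1$ such that $e_a$ acts as a non-zero multiple of $T^a$ for every large enough multiple $a$ of $s$ or of $j$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. We have $v_i\star v_0=v_i$. So the coefficient of $v_{i+k}$ in $v_i\star v_k$ is an affine function of $k$, equal to $1$ at $0$.

2. Multiplying $s$ and $j$ by two distinct large primes, we can assume that the hypothesis holds for all their positive multiples $a$. For these, $e_a\in P$. Fix $n$, and choose $k\geq 0$ such that $n+ks$ is a positive multiple of $j$. Then $e_s^ke_n\notin Q$, so $e_n\notin Q$ by lemma \ref{PQ}. Thus $Q=0$.

By (\ref{delta}), $\Delta_s^k\phi_n$ is constant, so a power of $\Delta_s$ kills $\phi_n$. So does a power of $\Delta_j$. As $\gcd(X^s-1,X^j-1)=X-1$, the function $\phi_n$ is a polynomial. If its degree were at least $2$, then $\Delta_s^2\phi_n$ and $\Delta_{2s}\phi_n$ would be non-zero elements of $\C\phi_{n+2s}$ of different degrees. So the first point applies. \end{proof}

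\subsection{Subalgebra associated to a flat integer}

\begin{prop}\label{flat}
If $s$ is flat, then $e_s$ acts bijectively on $A^{[s]}$, and $A^{[s]}$ is standard.
\end{prop}

\begin{proof} We can assume that $s=1$. By (\ref{pq}), $p$ is a constant, which is non-zero as $1$ is returning. So $e_1$ acts as a bijection $T$, and $e_{-1}$ as a non-zero multiple of $T^{-1}$. By lemma \ref{PQ}, $Q$ is stable under $T^{\pm1}$. As $e\notin Q$, we get $Q=0$.

Assume that $\phi_n$ is affine, and use (\ref{delta}). If $\phi_n$ is constant, then $\Delta_{-1}\phi_{n+1}$ is constant. If not, $\phi_{n+1}$ is proportional to the non-zero constant $\Delta_1\phi_n$. In both cases $\phi_{n+1}$ is affine, and so is $\phi_{n-1}$ by symmetry. As $\phi_1=1$, lemma \ref{criterion}-1 applies. \end{proof}

\subsection{Subalgebra associated to a Heisenberg integer}

\begin{prop}\label{heisstandard}
If $A$ is irreducible and $s$ is a Heisenberg integer, then $A^{[s]}$ is standard.
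\end{prop}

\begin{proof} By lemma \ref{real}, there is no real integer.\\

{\it First step.} We show that $w=0$ on $s\Z$. As there is no real integer, $e\notin I$, so $I\subseteq R$. If $R=0$, then $w=0$ on $\Z$, and $l=1$ on $\Z$ by (\ref{weights}) and irreducibility. If $R\neq 0$, lemma \ref{ideal} gives a flat integer $m$, and $A^{[m]}$ is standard of type I. On $m\Z$ the function $w$ is linear and bounded, hence zero. By lemma \ref{heis}-2, it vanishes on $s\Z$.

The $s$-string $\Sigma$ of $0$ is infinite, and $l=r=1$ on it. Changing $s$ into $-s$ if necessary, we assume that $s\N\subseteq\Sigma$. Let $M$ be the span of the $e_k$, $k\in\Sigma$. We put $x=e_s$ and $z_n=e_{ns}$, and we choose $y\in A_{-s}$ with $[y,x]=e$. The space $M$ is stable under the $z_n$, $n\geq0$, and $[y,x^n]=nx^{n-1}$ on $M$.\\

{\it Second step.} Assume that some $z_n$, $n\geq 2$, does not act on $M$ as a multiple of $x^n$, and take $n$ minimal. Then $[y,z_n]$ acts on $M$ as $nax^{n-1}$ for a scalar $a$. The operator $Z=z_n-ax^n$ is non-zero on $M$, and $yZv=Zyv$ for all $v\in M$. Moving along the string, we see that $Ze_k\neq0$ for all $k\in\Sigma$. Then $Zye_k=yZe_k\neq 0$, so $y$ is injective on $M$.

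If $\Sigma=k_0+s\N$, this gives $l(k_0-s)=1$. So the string of $k_0-s$ is infinite, hence equal to $s\Z-\Sigma$. In all cases, $y$ is bijective on $A^{[s]}$ and $e$ acts there as the identity. Let $T$ be the inverse of $y$ on $A^{[s]}$. Then $[x,T^k]=kT^{k+1}$, and $Z$ is a non-zero multiple of $T^n$ on $M$.

Considering $\ad(x)^{k-n}z_n$, we find that $z_k$ is a non-zero multiple of $T^k$ on $M$ for all $k>n$. For $k>n+1$, the bracket $[y,z_k]$ is then a multiple of $z_{k-1}$ which kills $e_s$, so it is zero. Hence $z_k$ is a non-zero multiple of $T^k$ on the whole of $A^{[s]}$, and lemma \ref{criterion}-2 applies.\\

{\it Third step.} Assume now that each $z_n$, $n\geq 1$, acts on $M$ as a multiple of $x^n$. This multiple is non-zero, as $r(ns)=1$. The bracket $[x,z_n]$ is a multiple of $z_{n+1}$ which kills $e$, so it is zero. By lemma \ref{criterion}-2, it is enough to prove that $x$ is injective on $A^{[s]}$.
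\begin{enumerate}
\item Assume $R\neq 0$. Choose $n>0$ such that $ns\in m\Z$ and $z_n$ is injective on $A^{[m]}$. For $a,b\geq 0$, the vector $z_n^ax^be_{-ans}=x^bz_n^ae_{-ans}$ is a non-zero multiple of $x^be\neq0$. So $x^be_{-ans}\neq 0$, as required.
\item Assume $R=0$, so that $[y,x]$ is the identity of $A$. Rescale $z_2$ so that $z_2=x^2$ on $M$. Evaluation on $e_s$ gives $[y,z_2]=2x$ in $\g$. So the operator $z_2-x^2$ of $A$ commutes with $x$ and $y$, hence with $yx$. By (\ref{pq}), $p(k+s)=p(k)+1$. As $z_2-x^2$ has degree $2s$, it follows that $z_2=x^2$ on $A$. It also follows that $p$ has finitely many zeros, so the image of $x$ has finite codimension.

Let $z\in\g$ be homogeneous and put $z'=[x,z]$. The operators $xz'-z'x$ and $xz'+z'x$ are the actions of $[x,z']$ and $[z_2,z]$, which lie in the same line of $\g$. So $xz'$ and $z'x$ are linearly dependent. If $z'x=0$, then $z'$ has finite rank. The elements of finite rank form a graded ideal not containing $e$, so $z'=0$ in this case. Hence $xz'$ is always a multiple of $z'x$. As $x$ is injective on $M$, it is bijective by lemma \ref{torsion}.
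\end{enumerate} \end{proof}

\subsection{Greatest common divisors}

\begin{prop}\label{gcd}
Assume that $A$ has no real integer. If $A^{[s]}$ and $A^{[j]}$ are standard, with $s,j\geq1$, then so is $A^{[\gcd(s,j)]}$.
\end{prop}

\begin{proof} We can assume that $s$ and $j$ are coprime. Both subalgebras are of type I. Let $m$ be a large multiple of $sj$, and let $\Theta$ be the set of the $a\in s\Z\cup j\Z$ with $|a|\geq m$. The $e_a$ with $a\in\Theta\cap s\Z$ commute with each other and act bijectively on $A^{[s]}$, and similarly for $j$. Let $\mathfrak{b}$ be the Lie algebra generated by the $e_a$, $a\in\Theta$. The elements $e_{km}$, $k\neq 0$, are central in $\mathfrak{b}$.

Let $V$ be the quotient of $\mathcal{U}(\mathfrak{b})e\subseteq A$ by its largest graded submodule not containing $e$. It has no non-trivial graded submodule. For $a\in\Theta$, the vector $e_{-a}e_ae$ is a non-zero multiple of $e$, so $e_a$ acts non-trivially on $V$. In particular the central element $t=e_m$ acts bijectively, and we can use lemma \ref{lie}.

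Assume that $e\in\mathfrak{b}$. Then $e=[a,b]$, where $a,b\in\mathfrak{b}$ are homogeneous of opposite degrees. They commute with $e$, as there is no real integer. So $e$ has trace $0$ on its eigenspace of eigenvalue $1$ in $V/(t-1)V$. This eigenspace is non-zero, which is a contradiction.

Thus $e\notin\mathfrak{b}$. Kreknin's theorem applies to the quotient of $\mathfrak{b}$ by the span of the $e_{km}$, so $\mathfrak{b}$ is solvable. By lemma \ref{lie}, the submodule $[\mathfrak{b},\mathfrak{b}]V$ is proper, hence zero. The $e_a$, $a\in\Theta$, therefore commute on $V$, and are bijective on $V$. As $\Theta$ generates $\Z$ as a semigroup, some monomial $T$ in these operators has degree $1$. So no component of $V$ vanishes, that is to say $V=A$. We conclude by lemma \ref{criterion}-2. \end{proof}

\section{The structure theorem}

Theorem \ref{main} follows from propositions \ref{noreal} and \ref{withreal} below.

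\subsection{Irreducible algebras with no real integer}

\begin{prop}\label{noreal}
An irreducible algebra of growth one with no real integer is standard.
\end{prop}

\begin{proof} Let $C=d\Z$, $d\geq 0$, be the subgroup generated by the returning integers. If $d\neq 0$, then $A^{[d]}$ is standard of type I, by propositions \ref{flat}, \ref{heisstandard} and \ref{gcd}. We assume that $C\neq\Z$ and look for a contradiction. An integer will be called {\it outer} if it is not in $C$.\\

{\it First step.} Take a shortest closed path at $0$ having an outer step. It has at least two outer steps. If it has three or more, any contraction leaves one of them, so by lemma \ref{exchange} the steps can be permuted at will. For an outer step $s$, this gives $e_s\in P$ and $e_s\star e_{-s}\neq 0$. As $e\notin Q$, lemma \ref{PQ} gives $e_{-s}\in P$. So $0\to -s\to 0$ is a path, which is impossible for an outer integer.

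So there are exactly two outer steps, $i$ and then $j$. By minimality, two consecutive steps can be exchanged unless both are outer. Moving all the other steps to the end, and then to the beginning, we obtain:
$$e_i\in P,\qquad e_j\star e_i\neq 0,\qquad e_j\star e_{-j}\neq 0.$$
The integer $b=i+j$ belongs to $C$. It is non-zero, as $i$ is not returning. So $d\neq0$, and the path has length at least $3$. As $j$ is not returning, $e_{-j}\in Q$ and $e_{-j}\star e_j=e_j\star e_{-j}\neq0$. By lemma \ref{PQ}, $e_j\in Q$. Hence $[e_j,e_i]e=e_je_ie\neq 0$, and $[e_j,e_i]\neq0$.\\

{\it Second step.} We choose the $e_k$, $k\in C$, to be a standard basis of $A^{[d]}$. Let $\Lambda$ be the span of the brackets $[e_a,e_{a'}]$, with $a,a'$ outer and $a+a'\in C$. It is an ideal of $\g^{[d]}$, which contains $e_b$ but not $e$. If $e_n\in\Lambda$, then $[e_n,e_{-n}]=0$. As $A^{[d]}$ is of type I, (\ref{bracket}) then gives:
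\begin{equation}\label{shift}
e_n\in\Lambda\ \Longrightarrow\ e_{\pm n}\star e_k=e_{k\pm n}\mbox{ for all }k\in C.
\end{equation}
In particular, $\Lambda$ is abelian. Moreover $0\to i\to b\to 0$ is a closed path of minimal length, and exchanging its last two steps gives $e_{-b}\star e_i\neq 0$. Also $[e_{-b},e_i]\in P\cap A_{-j}=0$. Finally, $w$ is linear on $C$, so by (\ref{weights}):
\begin{equation}\label{wG}
w(-j)=l(-j)=l(i)-w(b)=1+w(i)-w(b).
\end{equation}

We write $H_n$ for $e_{nb}$ considered in $\g$, and $v_n$ for $e_{nb}$ considered in the module $A$. We put $H=H_1$ and $F=e_j$, and we choose $E\in A_i$ and $G\in A_{-j}$ such that $[F,E]=H$ and $G\star F=e$. For $n\geq 0$, we put:
$$E_n=(-\ad H)^nE,\qquad F_n=(\ad H)^nF.$$

{\it Third step.} We show that $[H_k,G]=0$ for all $k\geq 1$. Put $y_n=Ev_n$. As $H_{-1}$ commutes with $E$, we have $H_{-1}y_n=y_{n-1}$. By the second step $y_{-1}\neq 0$, so $y_n\neq 0$ for all $n\geq -1$. Moreover $y_{-1}\in A_{-j}\subseteq Q$, so $Hy_{-1}\in Q\cap A_i=0$. For $n\geq0$, write $Hy_n=\kappa y_{n+1}$. Applying $H_{-1}^{n+1}$, which commutes with $H$, gives $\kappa y_0=Hy_{-1}=0$. So $Hy_n=0$, and an induction on $n$ gives:
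$$E_nv_k=y_{n+k}\qquad\mbox{for all }n,k\geq 0.$$
Thus $E_{k-1}\neq 0$, and $w(i+(k-1)b)=w(i)+(k-1)w(b)$. The bracket $[H_k,G]$ also has degree $i+(k-1)b$. By (\ref{wG}), $\ad(e)$ acts on it by $1+w(i)+(k-1)w(b)$. So it is zero.\\

{\it Fourth step.} We show that for all $n\geq 0$ and $k\geq 1$:
\begin{equation}\label{current}
F_nu\neq 0,\qquad [H_k,F_n]=F_{n+k},\qquad [F_n,E]=H_{n+1}.
\end{equation}
Put $u_n=F_nu$. As $Hu=0$, we have $u_n=H^nu_0$, with $u_0=F$. So $Gu_n=H^ne=v_n$, and $u_n\neq 0$. Hence $F_n\in Q$, that is to say $F_nv_0=0$. From $F_nv_{k+1}=HF_nv_k-F_{n+1}v_k$, we get $F_nv_k=0$ for all $k\geq0$. Then:
$$[F,E_n]v_0=Fy_n=FEv_n=Hv_n=v_{n+1}.$$
So $[F,E_n]=H_{n+1}$. In particular $H_k\in\Lambda$ for all $k\geq1$, and $H_kv_n=v_{n+k}$ by (\ref{shift}).

By the third step, $GH_ku_n=v_{n+k}=Gu_{n+k}$, so $H_ku_n=u_{n+k}$. As $H_ku=0$, this gives $[H_k,F_n]=F_{n+k}$. Lastly, $[F_a,E_{a'}]$ belongs to $\Lambda$, so it commutes with $H$. This means that $[F_{a+1},E_{a'}]=[F_a,E_{a'+1}]$. Hence $[F_n,E]=[F,E_n]=H_{n+1}$.\\

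{\it Last step.} Let $n\geq 1$ and $k=k_1+\cdots+k_n$, with all $k_a\geq0$. The vector $F_{k_1}\cdots F_{k_n}u$ belongs to the line $A_{nj+kb}$. As $E$ and the $H_a$'s kill $u$, (\ref{current}) gives:
$$EF_{k_1}\cdots F_{k_n}u=-\sum_{a<a'}F_{k_1}\cdots\widehat{F_{k_a}}\cdots F_{k_{a'}+k_a+1}\cdots F_{k_n}u,$$
where the hat marks an omitted factor. By induction:
$$E^{n-1}F_{k_1}\cdots F_{k_n}u=(-1)^{n-1}\binom{n}{2}\binom{n-1}{2}\cdots\binom{2}{2}u_{k+n-1}\neq 0.$$
So $F_{k_1}\cdots F_{k_n}u$ is non-zero and depends only on $n$ and $k$. We denote it by $u_{n,k}$. By (\ref{current}), $H_au_{n,k}=nu_{n,k+a}$ for $a\geq1$. Therefore:
$$H_1^2=nH_2\neq 0\quad\mbox{on }A_{nj+kb},\qquad\mbox{for all }n\geq 1,\ k\geq 0.$$
But there exist $k,k'\geq 0$ such that $j+kb=(1+|b|)j+k'b$. On this line, the relation holds for $n=1$ and for $n=1+|b|$. This is the contradiction we were looking for. \end{proof}

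\subsection{Irreducible algebras with a real integer}

\begin{lemma}\label{typeII}
Let $A$ be of growth one, with $A_0$ spanned by an idempotent. If $A$ has a real integer $s$, then $A^{[m]}$ is of type II for every flat integer $m$.
\end{lemma}

\begin{proof} Assume that $A^{[m]}$ is of type I. Replacing $m$ by a large multiple of $sm$, and $A$ by $A^{[s]}$, we are reduced to the following situation:
\begin{itemize}
\item $s=1$ and $m>0$.
\item The $e_{km}$, $k\geq 1$, commute with each other and are injective on $A^{[m]}$.
\item There is a scalar $\theta$ such that $r(k)=1$ and $l(k)=1+\theta k$ for all $k\in m\Z$.
\end{itemize}
Let $x\in A_1$, $h=ce$ and $y\in A_{-1}$ satisfy $[x,y]=h$, $[h,x]=2x$ and $[h,y]=-2y$.\\

{\it First step.} We show that $p(k)\neq 0$ for large $k$. By (\ref{pq}), $(q-p)/c$ increases by $r(k)\in\{0,1\}$ from $k-1$ to $k$. As $r=1$ on $m\Z$, we get $p(k)\neq q(k)$ for $|k|$ large. For such a $k$, one of $p(k),q(k)$ is non-zero, so $l(k+1)-l(k)-w(1)\in\{-1,0,1\}$ by (\ref{weights}). Hence $l(k)-\theta k$ takes finitely many values. By lemma \ref{real}, $\theta\neq 0$. Then (\ref{pq}) gives $p(k)\sim -c\theta k^2/2$.\\

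{\it Second step.} Let $\mathcal{G}$ be the algebra spanned by the homogeneous operators of $A$, modulo those which kill $e_k$ for all large $k$. Let $\overline{\g}$ be the image of $\g$ in $\mathcal{G}$. By the first step, $y$ is invertible in $\mathcal{G}$, and an element of degree $n$ commuting with $y$ is a multiple of $y^{-n}$.

Assume that $Y=y^{-n}$ belongs to $\overline{\g}$ for some $n\geq 1$. We have $[h,Y]=2nY$ and $[x,Y]=-ny^{-n-1}(h+n+1)$, so:
$$[[x,Y],Y]=-2n^2y^{-2n-1}.$$
Thus the line $\overline{\g}_{2n+1}$ commutes with $y$. On the other hand, $\ad(y)\ad(x)^kY=-k(2n+k-1)\ad(x)^{k-1}Y$ for all $k\geq1$. So the element $\ad(x)^{n+1}Y$ of this line does not commute with $y$. This contradiction shows that $\ad(y)$ is injective on $\overline{\g}_n$ for all $n\geq 1$.\\

{\it Last step.} The components $\overline{\g}_{km}$, $k\geq1$, are non-zero. By the second step, $[y,e_n]\neq 0$ for all $n\geq 0$. So we can define $L_n\in\g_n$ by $L_{-1}=y$ and $[y,L_n]=(n+1)L_{n-1}$. Applying $\ad(y)$, an induction on $a+b$ gives $[L_a,L_b]=(b-a)L_{a+b}$ for $a,b\geq0$. This contradicts $[e_m,e_{2m}]=0$. \end{proof}

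\begin{prop}\label{withreal}
An irreducible algebra of growth one with a real integer is standard.
\end{prop}

\begin{proof} Here $e\in I$. By lemma \ref{real}, there is no Heisenberg integer.\\

{\it First case: $R=0$.} Let $J$ be a non-zero graded ideal of $I$. Then $\sum_{n\geq0}\ad(\mathfrak{z})^nJ$ is an ideal of $\g=\mathfrak{z}+I$, so it contains $e$. As there is no Heisenberg integer, $e\notin[\mathfrak{z},\g]$. So $e\in J$, hence $\g'\subseteq J$ and $J=I$. Thus Mathieu's theorem applies to $I$. By lemma \ref{real}, $\ad(e)$ has infinitely many eigenvalues on $I$, so $I$ is $W$ or $W_1$.

In particular, $w$ is injective on the set of degrees of $I$. By (\ref{weights}), any $e_i\in\mathfrak{z}$ with $i\neq 0$ centralises $I$. The centraliser of $I$ is a graded ideal not containing $e$, so it is zero. Hence $\g=I$. As no component of $\g$ vanishes, $\g$ is $W$ with its usual gradation. Write $L_0=\alpha e$, so that $w(k)=k/\alpha$. By (\ref{weights}) and irreducibility, $l(k)=1+k/\alpha$, so $Q=0$. We conclude by theorem \ref{known}-2 and lemma \ref{criterion}-1.\\

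{\it Second case: $R\neq 0$.} By lemmas \ref{ideal} and \ref{typeII}, some $\g^{[N]}$ is a Witt algebra. It is simple and contains $e$, so it meets $R$ trivially. By Kreknin's theorem, $R$ is solvable. The last non-zero term $\mathfrak{a}$ of its derived series is an abelian graded ideal of $\g$. By lemma \ref{ideal}, it contains an element $t=e_m$ with $m$ flat. By lemma \ref{torsion} and proposition \ref{flat}, $t$ is bijective on $A$. By lemma \ref{typeII}, $w(m)\neq 0$.

Let $\mathfrak{c}$ be the centraliser of $\mathfrak{a}$. It is a graded ideal which does not contain $e$, so it lies in $R$ and is solvable. By lemma \ref{lie}, the ideal $[\mathfrak{c},\mathfrak{c}]$ acts nilpotently. It is then zero, by lemma \ref{ideal} and proposition \ref{flat}. So $\mathfrak{c}$ is abelian, and is its own centraliser.

By lemma \ref{torsion}, a homogeneous $x\in\mathfrak{c}$ is bijective or locally nilpotent. In the second case $x^n=0$ for some $n$, since $x$ commutes with $t$. Let $z\in\g$ be homogeneous, and let $\mathcal{B}$ be the unitary commutative algebra of operators generated by $\mathfrak{c}$. Applying $\ad(z)^n$ to $x^n=0$ gives $[z,x]^n\in x\mathcal{B}$, so $[z,x]$ is nilpotent. The nilpotent homogeneous elements of $\mathfrak{c}$ therefore span an ideal of $\g$, which is zero as above. So all non-zero homogeneous elements of $\mathfrak{c}$ are bijective.

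Let $\Theta$ be the set of degrees of $\mathfrak{c}$. If $n\notin\Theta$, then $[e_n,e_a]\neq 0$ for some $a\in\Theta$, and $n+a\in\Theta$. So $\Theta$ generates the group $\Z$, and some Laurent monomial $T$ in the $e_a$, $a\in\Theta$, has degree $1$. Each of these $e_a$ acts as a non-zero multiple of $T^a$. As $[e_a,e_n]\in\mathfrak{c}$, the function $\Delta_a\phi_n$ is constant for all $a\in\Theta$, hence for all $a\in\Z$. So all the $\phi_n$ are affine. In particular $l=\phi_0$ is affine. As the action is faithful, (\ref{weights}) gives $w=l-1$, so $Q=0$. We conclude by lemma \ref{criterion}-1. \end{proof}

\subsection{Algebras with a simple Lie algebra}

Some of the algebras of \cite{Chapoton,KCB} have a left ideal of dimension one, so are not irreducible. They are covered by the following counterpart of theorem \ref{main} for the adjoint module.

\begin{cor}\label{liesimple}
Let $A$ be of growth one. If $\g$ has no non-trivial graded ideal, then $\g$ is the Witt algebra. So $A$ is one of the algebras of \cite[theorem 3.11]{KCB}.
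\end{cor}

\begin{proof} By Mathieu's theorem, we have to exclude the case where $\ad(e_0)$ has finitely many eigenvalues. Define the ideal $I$ as in section 3, using $\ad(e_0)$. It is non-zero, as $e_0$ is not central, so it contains $e_0$. Hence some $e_s,e_0,e_{-s}$ span a copy $\mathfrak{s}$ of $\mathfrak{sl}_2$. By lemma \ref{real}, $e_0\star e_0=0$. By lemma \ref{idem}, left multiplication by $e_0$ is then equal to $\ad(e_0)$, so $A$ is a sum of finite-dimensional $\mathfrak{s}$-modules. The same holds for the module $A\oplus\C v$ defined by $zv=z$, so $e_0$ is diagonalisable on it. But $e_0v\neq 0$ and $e_0^2v=0$. \end{proof}

\section{Simple algebras which are not irreducible}

\subsection{A construction}

Let $\cn=\bigoplus_{k\geq 1}\cn_k$ be a graded pre-Lie algebra with finite-dimensional components. Let $D$ be a derivation of $\cn$ of degree $0$, diagonalisable with positive integer eigenvalues. For example, $D$ can be the multiplication by the degree.

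Let $\cn^*$ be the graded dual, placed in negative degrees, and put $B=\cn\oplus\cn^*$. We denote by $\langle-,-\rangle$ the symmetric form on $B$ which extends the duality, with $\cn$ and $\cn^*$ isotropic. For $a,b\in\cn$ and $\xi\in\cn^*$, we put:
$$a\cdot b=a\star b,\qquad (a\cdot\xi)(b)=-\xi(a\star b),\qquad \xi\cdot B=0,$$
$$\delta(a)=-D(a),\qquad\delta(\xi)=\xi+\xi\circ D.$$
Finally, we define a graded product on $\widehat{\cn}=B\oplus\C e$, with $\deg e=0$. For $z,z'\in B$:
$$z\star z'=z\cdot z'+\langle z,z'\rangle e,\qquad z\star e=0,\qquad e\star z=\delta(z),\qquad e\star e=e.$$
In finite dimension, this extension by a form and a derivation is a known source of simple pre-Lie algebras; see \cite[section 6]{Fox}, and \cite{Burde1} for earlier examples.

\begin{prop}\label{double}
\begin{enumerate}
\item $\widehat{\cn}$ is a simple graded pre-Lie algebra, whose positive part is $\cn$.
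\item Let $(\cn',D')$ be a second pair. Any isomorphism $\widehat{\cn}\to\widehat{\cn'}$, graded or not, restricts to an isomorphism $\cn\to\cn'$ intertwining $D$ and $D'$.
\end{enumerate}
\end{prop}

\begin{proof} 1. The left multiplications of $(B,\cdot)$ are given by the Lie algebra morphism $B\to\cn$ and the $\cn$-module $\cn\oplus\cn^*$. So $(B,\cdot)$ is pre-Lie, and its left multiplications are antisymmetric for the form. Hence:
$$\langle z,z'\cdot z''\rangle-\langle z',z\cdot z''\rangle=\langle[z,z'],z''\rangle.$$
This gives (\ref{prelie}) in $\widehat{\cn}$ for three elements of $B$. For $(e,z,z')$, it holds because $\delta$ is a derivation of $B$ and $\langle\delta z,z'\rangle+\langle z,\delta z'\rangle=\langle z,z'\rangle$. For $(z,z',e)$ and $(e,z,e)$, both sides vanish.

If $z,z'\in B$ have opposite degrees, then $z'\star z=\langle z',z\rangle e$. So a non-zero graded ideal contains $e$. As $\delta$ is invertible, it contains $e\star\widehat{\cn}=\widehat{\cn}$.

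2. We have $B=[\widehat{\cn},\widehat{\cn}]$ and $\C e=\{v\mid B\star v=0\}$. So an isomorphism sends $e$ to $e$. Now $\cn$ is the sum of the eigenspaces of the left multiplication by $e$ for the negative eigenvalues, and this multiplication is $-D$ on $\cn$. \end{proof}

\subsection{Universality in growth one}

\begin{theo}\label{wild}
\begin{enumerate}
\item Let $\cn$ be a pre-Lie algebra graded by the positive integers, with all its components of dimension one. Then $\cn$ is the positive part of a simple algebra $\widehat{\cn}$ of growth one. Moreover, $\widehat{\cn}$ and $\widehat{\cn'}$ are isomorphic if, and only if, $\cn$ and $\cn'$ are isomorphic as graded algebras.
\item To any graph $\Gamma$ with set of vertices $\N$ one can attach a simple algebra $A_\Gamma$ of growth one, in such a way that $A_\Gamma$ and $A_{\Gamma'}$ are isomorphic as non-graded algebras if, and only if, $\Gamma$ and $\Gamma'$ are isomorphic.
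\end{enumerate}
\end{theo}

\begin{proof} 1. Apply proposition \ref{double}, with $D$ the multiplication by the degree.

2. Let $\cn_\Gamma$ have the following basis:
\begin{itemize}
\item $x_v$ of degree $4^v$ and $y_v$ of degree $2\cdot4^v$, for each vertex $v$.
\item $z_{v,v'}$ of degree $2\cdot 4^v+4^{v'}$, for each ordered pair of adjacent vertices.
\item $t_1,t_2,\ldots$, whose degrees are the infinitely many remaining positive integers.
\end{itemize}
All these degrees are distinct, as can be seen in base $4$. The only non-zero products of basis vectors are $x_v\star x_v=y_v$ and $y_v\star x_{v'}=z_{v,v'}$. For three basis vectors, $a\star(b\star c)=0$, and $(a\star b)\star c=0$ unless $a=b$. So $\cn_\Gamma$ is pre-Lie. Let $D$ act by $1,2,3,4$ on the $x$'s, $y$'s, $z$'s and $t$'s respectively, and put $A_\Gamma=\widehat{\cn_\Gamma}$.

An isomorphism of graphs induces a bijection between the bases and between the dual bases, hence an isomorphism $A_\Gamma\to A_{\Gamma'}$. Conversely, by proposition \ref{double}-2, the algebra $A_\Gamma$ determines $\cn_\Gamma$ and its subspace $X=\ker(D-1)$. The lines $\C x_v$ are exactly the lines $\C x\subseteq X$ such that $\dim(x\star X)=1$. Two vertices $v,v'$ are adjacent exactly when $(x_v\star x_v)\star x_{v'}\neq 0$. So $A_\Gamma$ determines $\Gamma$. \end{proof}

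{\bf Example.} Let $\varphi$ be any function of two odd positive integers. Put $e_i\star e_j=\varphi(i,j)e_{i+j}$ if $i,j\geq 1$ are odd, and $e_i\star e_j=0$ for the other $i,j\geq1$. All products of three elements vanish, so this is a pre-Lie algebra. By theorem \ref{wild}, its product extends to a simple algebra of growth one.\\

{\bf Remark.} The same phenomenon occurs for finitely generated algebras. Let $\cn$ have dimension one in the degrees $1,\ldots,n$ and vanish in the other degrees. Then $\widehat{\cn}\otimes\C[t,t^{-1}]$, with $\deg t=2n+1$, is of growth one and contains $\cn$. It is generated by $\widehat{\cn}$ and $e\otimes t^{\pm1}$, and it is simple by the argument of proposition \ref{double}-1.

\end{document}
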